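# A short proof of the exact Markov coding of non-uniformly hyperbolic diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Ovadia proved that the $\chi$-summable, weakly temperable points of a $C^{1+\beta}$ diffeomorphism are exactly the points coded by the recurrent sequences of a finite-to-one Markov coding. He also proved that each ergodic homoclinic class is coded by one irreducible component, modulo conservative measures. We give short proofs of both theorems, including the construction of the Markov partition. Four inequalities between quadratic forms replace Pesin charts, graph transforms and the improvement lemma.

## 1. Introduction

### Statements

Let $f$ be a $C^{1+\beta}$ diffeomorphism, $0<\beta\le1$, of a closed Riemannian manifold $M$ of dimension $d$. Fix $\chi>0$ and put $\lambda=e^{2\chi}$. A splitting $T_xM=E^s\oplus E^u$ is *summable* if

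$$c(x)^2:=\sup_{|v|=1}\ 2\sum_{m\ge0}\lambda^m\big(|df^mv^s|^2+|df^{-m}v^u|^2\big)<\infty, \tag{1}$$

where $v=v^s+v^u$. We transport the splitting along the orbit by $df$.

Let $Q_\epsilon(x)$ be the largest element of $\{e^{-j\epsilon/3}:j\in\mathbb N\}$ not exceeding $3^{-6/\beta}\epsilon^{90/\beta}c(x)^{-48/\beta}$. Following [BO2], let $X=\mathrm{HWT}^\epsilon_\chi$ be the set of points $x$ that admit a summable splitting and a function $q$ from the orbit of $x$ to $(0,\epsilon)\cap\{e^{-j\epsilon/3}:j\in\mathbb N\}$ such that

$$q\le Q_\epsilon,\qquad e^{-\epsilon}\le \frac{q\circ f}{q}\le e^{\epsilon},\qquad \limsup_{n\to+\infty}q(f^nx)>0,\qquad \limsup_{n\to-\infty}q(f^nx)>0 .$$

The *Markov shift* $\Sigma$ of a countable directed graph is its set of bi-infinite paths, with the left shift $\sigma$ and the metric $\exp(-\min\{|n|:a_n\ne b_n\})$. A path is *recurrent* if some vertex occurs at infinitely many positive times and some vertex occurs at infinitely many negative times. The recurrent paths form $\Sigma^\#$. An *irreducible component* is the shift on a maximal set of mutually accessible vertices.

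**Theorem A.** *Let $0<\epsilon\le\chi$. There is a countable Borel partition $\mathcal R$ of $X$ with the following properties. Here the itinerary of $x$ is the sequence of atoms containing $f^nx$, and $\widehat\Sigma$ is the shift of the graph with $R\to R'$ when $R\cap f^{-1}R'\neq\varnothing$.*

1. *(Markov property.) If $x,y$ lie in the same atom, there is a unique $z\in X$ whose itinerary agrees with that of $x$ for $n\le0$ and with that of $y$ for $n\ge0$.*
2. *The graph is locally finite. There is a Hölder map $\widehat\pi:\widehat\Sigma\to M$ with $\widehat\pi\sigma=f\widehat\pi$ and $\widehat\pi(\underline R)\in\overline{R_0}$.*
3. *$\widehat\pi(\widehat\Sigma^\#)=X$. The itinerary of each $x\in X$ is recurrent and is mapped to $x$.*
4. *$\widehat\pi$ is finite-to-one on $\widehat\Sigma^\#$.*
5. *$X$ has full measure for every invariant probability measure with no Lyapunov exponent in $[-\chi,\chi]$.*

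The statement of the second theorem requires Pesin's stable manifold theorem [P; BP, Ch. 7]. It says that, for small $\epsilon$ and $x\in X$, the set

$$W^s(x)=\Big\{y:\ \sup_{n\ge0}e^{\chi n/2}\operatorname{dist}(f^nx,f^ny)<\infty\Big\}$$

is an injectively immersed $C^1$ manifold of dimension $\dim E^s(x)$, whose tangent vectors tend to $0$ under forward iteration. The same holds for $W^u(x)$ with $f^{-1}$ in place of $f$.

Let $p\in X$ be periodic, for instance any $\chi$-hyperbolic periodic point. Its *ergodic homoclinic class* $\mathcal H(p)$ [RRTU, BO2] consists of the $x\in X$ such that $W^u(x)\pitchfork W^s(f^ip)$ and $W^s(x)\pitchfork W^u(f^jp)$ are nonempty for some $i,j$. Here $\pitchfork$ denotes the intersection points at which the tangent spaces are complementary.

An invariant measure, possibly infinite, is *conservative* if almost every point of every Borel set returns to that set infinitely often in both time directions.

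**Theorem B.** *Let $\epsilon\le\chi$ be small enough for the stable manifold theorem. There is a Borel set $X_{\rm rec}\subseteq X$, with $X\setminus X_{\rm rec}$ null for every conservative measure, with the following property. For every periodic $p\in X$, some irreducible component $\widetilde\Sigma$ of $\widehat\Sigma$ satisfies*

$$\mathcal H(p)\cap X_{\rm rec}\ \subseteq\ \widehat\pi(\widetilde\Sigma^\#)\ \subseteq\ \mathcal H(p).$$

### Previous work

Sarig [S] constructed finite-to-one Markov codings for surface diffeomorphisms, and Ben Ovadia [BO1] extended them to all dimensions. Neither paper identifies the coded set.

Theorem A for sufficiently small $\epsilon$ is due to Ben Ovadia [BO2, Theorems 3.3 and 3.7, Corollary 3.9], and so is Theorem B [BO2, Theorem 4.10]. His proofs modify the constructions of [S, BO1] and a horseshoe argument of Buzzi, Crovisier and Sarig [BCS]. Araujo, Lima and Poletti [ALP] reworked the construction, including the identification of the coded set, for non-invertible maps with singularities. Flows are treated in [LMN, LL, BCLLY].

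To my knowledge, all existing proofs follow Sarig's scheme. They introduce overlapping Pesin charts and run graph transforms on admissible manifolds. They then prove an *inverse theorem*, which compares the charts of a path with those of the orbit it shadows and rests on an *improvement lemma*. Finally they refine a cover by geometric rectangles.

### What is new

The contribution is the proof, which uses a different graph.

- A symbol records two quadratic forms, up to a fixed additive error. The inverse theorem then follows by telescoping four inequalities and applying Cauchy–Schwarz (Lemma 3). The argument works directly at the exponent $\chi$.
- The same inequalities give shadowing, expansivity and Hölder continuity (Lemma 4). The partition is obtained combinatorially (§5). No invariant manifold appears in the proof of Theorem A.
- The inequalities are convex in the forms, so codings can be joined by interpolation (Lemma 8). This replaces horseshoes and the inclination lemma in Theorem B.

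The proof also gives the explicit range $\epsilon\le\chi$ in Theorem A, independent of $f$ and $M$.

The proofs of Theorems A and B use no result of the coding papers cited above. Apart from elementary analysis, they use only the theorems of Oseledets, Birkhoff and Poincaré for A(5), and the stable manifold theorem stated above for B. In §7 we show that Lemma 3 also applies to the original graph of [BO2].

Several ideas are borrowed.

- Detecting hyperbolicity by indefinite forms is due to Lewowicz [Le], Wojtkowski [W] and Markarian [M].
- Shadowing by a Green function is Perron's method.
- The rule (E3) below is Sarig's, and he credits the choice (16) to Ledrappier.
- Refining a cover obtained by shadowing, and the counting argument for A(4), are due to Bowen [Bo1, Bo2], following Sinai. The relation $\sim$ is a Bowen relation in the sense of [F, Bu]. The sets $I^\pm$ adapt the subset construction of automata theory.
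- Using a dense orbit to find an irreducible component comes from [BCS].

## 2. The set $X$

Call a real sequence $(t_n)_{n\in\mathbb Z}$ *recurrent* if its lower limits at $+\infty$ and at $-\infty$ are both less than $+\infty$. Put $\tau=\beta\epsilon/24$. For a point with a summable splitting, define

$$h^*(x)=\sup_{k\in\mathbb Z}\big(\tau^{-1}\log c(f^kx)^2-|k|\big). \tag{2}$$

The term $m=0$ of (1) gives $c\ge1$. Comparing the sums in (1) term by term shows that $\log c\circ f-\log c$ is bounded.

**Lemma 1.** *A point $x$ lies in $X$ if and only if it has a summable splitting for which $(h^*(f^nx))$ is recurrent. In that case $E^s$ and $E^u$ are the spaces of forward bounded and backward bounded vectors. In particular, the splitting is unique. The set $X$ and the splitting are Borel, and A(5) holds.*

*Proof.* Given $q$, the sequence $g_n=-\epsilon^{-1}\log q(f^nx)$ is recurrent and $1$-Lipschitz, and $g_n\ge\tau^{-1}\log c(f^nx)^2-\text{const}$. Hence $h^*(f^nx)\le g_n+\text{const}$. Conversely, if $(h^*(f^nx))$ is recurrent, then it is finite and $1$-Lipschitz. So $q=e^{-\epsilon(\lceil h^*\rceil+j)}$ works for a large integer $j$.

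By (1), $\lambda^n|v^u|^2\le c(f^nx)^2|df^nv|^2$ for $n\ge0$. Since $(c(f^nx))$ is recurrent, a forward bounded vector has $v^u=0$. This characterizes $E^s$, and $E^u$ is symmetric.

The forward bounded vectors form a $\sigma$-compact subset of $TM$ with linear fibres, and so do the backward bounded vectors. These fibres are therefore Borel functions of the base point. The set $X$ is defined by Borel conditions on them.

For a measure as in A(5), the Oseledets splitting is summable almost everywhere. By Birkhoff's theorem, $n^{-1}\log c(f^nx)$ converges almost everywhere as $n\to\pm\infty$. By Poincaré recurrence, the limits are $0$. So $h^*$ is finite almost everywhere, and Poincaré recurrence makes it recurrent along almost every orbit. ∎

## 3. Four inequalities

This section is linear algebra. Fix $L\ge1$. Constants $C$ here depend only on $L$ and $\lambda$.

A *pair* $F=(S,U)$ consists of two nonnegative quadratic forms on $\mathbb R^d$. We write

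$$V=S-U,\qquad H=S+U,\qquad \|F\|=\|S\|+\|U\|,$$

and carry any primes, stars and subscripts on $F$ over to these forms. The *index* of $F$ is the number of positive eigenvalues of $V$.

Put $\kappa=\lambda/(\lambda-1)$. For pairs $F,F'$ and a matrix $A$, the *defect* $\Delta(F,A,F')$ is the least $\eta\ge0$ such that, for all $v$,

$$V(v)-\lambda V'(Av)\ge(\tfrac12-\eta)|v|^2,\qquad \lambda V(v)-V'(Av)\ge(\tfrac12-\eta)|v|^2, \tag{3}$$

$$H(v)-\lambda H'(Av)\le(\kappa+\eta)|v|^2,\qquad H'(Av)-\lambda H(v)\le(\kappa+\eta)|v|^2. \tag{4}$$

The defect is a supremum of affine functions of $(F,F')$, so it is convex in $(F,F')$. For $\|A\|,\|B\|\le L$, the definition gives

$$\Delta(G,B,G')\le\Delta(F,A,F')+C\big(\|F-G\|+\|F'-G'\|+\|F'\|\,\|A-B\|\big). \tag{5}$$

Let $(A_n)_{n\in\mathbb Z}$ satisfy $\|A_n^{\pm1}\|\le L$. Its *solutions* are the sequences $v$ with $v_{n+1}=A_nv_n$, and they form a $d$-dimensional space. A form with subscript $n$ is also regarded as a form on solutions, by evaluating it at $v_n$.

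A splitting $E^s\oplus E^u$ of the solution space is *summable* if the forms

$$S_n^*(v)=\sum_{m\ge0}\lambda^m|v^s_{n+m}|^2,\qquad U_n^*(v)=\sum_{m\ge0}\lambda^m|v^u_{n-1-m}|^2$$

are finite. We call $F_n^*=(S_n^*,U_n^*)$ its *canonical pairs*. They satisfy

$$S_n^*=|v_n^s|^2+\lambda S_{n+1}^*,\qquad U_{n+1}^*=|v_n^u|^2+\lambda U_n^*, \tag{6}$$

$$S_n^*\ge|v_n^s|^2,\qquad U_n^*\ge L^{-2}|v_n^u|^2. \tag{7}$$

By (7), every pair at distance less than $L^{-2}$ from $F_n^*$ has index $\dim E^s$.

**Lemma 2.** $\Delta(F_n^*,A_n,F_{n+1}^*)=0$.

*Proof.* By (6), $S_n^*-\lambda S_{n+1}^*=|v_n^s|^2$ and $\lambda U_{n+1}^*-U_n^*\ge\lambda|v_n^u|^2$. Adding and subtracting these gives

$$V_n^*-\lambda V_{n+1}^*\ge|v_n^s|^2+\lambda|v_n^u|^2\ge\tfrac12|v_n|^2,$$

$$H_n^*-\lambda H_{n+1}^*\le|v_n^s|^2-\lambda|v_n^u|^2\le\kappa|v_n|^2 .$$

The last step is the inequality $|a-b|^2\le\kappa|a|^2+\lambda|b|^2$. The other two inequalities follow in the same way from $U_{n+1}^*-\lambda U_n^*=|v_n^u|^2$ and $\lambda S_n^*-S_{n+1}^*\ge\lambda|v_n^s|^2$. ∎

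The converse is the main step of the paper. Put $K=\kappa+4$.

**Lemma 3.** *Let $(F_n)$ be pairs of constant index $k$, with $\Delta(F_n,A_n,F_{n+1})\le\frac14$ for all $n$. Then there is a summable splitting with $\dim E^s=k$, and*

$$|v_m^s|\le C\|F_n\|e^{-\chi(m-n)}|v_n|\quad(m\ge n),\qquad |v_m^u|\le C\|F_n\|e^{-\chi(n-m)}|v_n|\quad(m<n). \tag{8}$$

*If $(\|F_n\|)$ is recurrent, then also*

$$(2K)^{-1}H_n\le H_n^*\le2K^3H_n. \tag{9}$$

*Proof.* Along any solution, (3) and (4) give

$$KV_n\ge|v_n|^2+\lambda KV_{n+1},\qquad -KV_{n+1}\ge|v_n|^2-\lambda KV_n, \tag{10}$$

$$H_n\le K|v_n|^2+\lambda H_{n+1},\qquad H_{n+1}\le K|v_n|^2+\lambda H_n. \tag{11}$$

Adding the two inequalities in (10) shows that $V_n(v)$ is strictly decreasing in $n$ when $v\ne0$.

For each $n$, choose a $k$-dimensional space of solutions on which $V_n\ge0$. Let $E^s$ be a limit point of these spaces as $n\to+\infty$. By monotonicity, every $V_n$ is nonnegative on $E^s$. Letting $n\to-\infty$, we get in the same way a $(d-k)$-dimensional space $E^u$ on which every $V_n$ is nonpositive. Strict monotonicity gives $E^s\cap E^u=0$.

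Iterating (10) proves summability and the right-hand inequalities in

$$K^{-1}H_n\le S_n^*\le KV_n\ \text{ on }E^s,\qquad K^{-1}H_n\le U_n^*\le-KV_n\ \text{ on }E^u. \tag{12}$$

Write $V_n(\cdot,\cdot)$ for the bilinear form of $V_n$. Cauchy–Schwarz for $S_n$ and $U_n$ gives

$$H_n^*(v)\le K\big(V_n(v^s)-V_n(v^u)\big)=KV_n(v,v^s-v^u)\le K\,H_n(v)^{1/2}H_n(v^s-v^u)^{1/2}. \tag{13}$$

By (7), the right side is at most $2KL\|F_n\|\,|v_n|\,H_n^*(v)^{1/2}$. So $H_n^*(v)^{1/2}\le2KL\|F_n\|\,|v_n|$, which implies (8).

Now assume that $(\|F_n\|)$ is recurrent. For $v\in E^s$, iterating (11) gives

$$H_n(v)\le KS_n^*(v)+\|F_{n+m}\|\,\lambda^m|v_{n+m}|^2 .$$

By summability, $\lambda^m|v_{n+m}|^2\to0$. So the last term tends to $0$ along a subsequence. The same argument applies to $E^u$ in backward time. This proves the left-hand inequalities in (12).

It follows that

$$H_n(v^s\pm v^u)\le2H_n(v^s)+2H_n(v^u)\le2KH_n^*(v).$$

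The plus sign gives the first half of (9). The minus sign, inserted in (13), gives the second half. ∎

## 4. A Markov shift whose recurrent paths code $X$

### The graph

Let $\mathbb B_r\subset\mathbb R^d$ be the closed ball of radius $r$ about $0$. Fix finitely many smooth charts $\phi:\mathbb R^d\to M$ such that the sets $\phi(\mathbb B_1)$ cover $M$. Write $f_{\phi\psi}=\psi^{-1}f\phi$.

By compactness, there are $\rho>0$ and $L\ge1$ with the following property. If $x\in\mathbb B_3$ and $f_{\phi\psi}(x)\in\mathbb B_3$, then $f_{\phi\psi}$ is defined on $x+\mathbb B_\rho$. On this ball $\|(Df_{\phi\psi})^{\pm1}\|\le L$, and $Df_{\phi\psi}$ has $\beta$-Hölder constant at most $L$.

The construction has one small parameter $\delta>0$. In §§4–6, the constants $C$, $O(1)$ and those implicit in $\asymp$ may depend on $f,\chi,\epsilon$ and the atlas, but **not on $\delta$**. We impose finitely many smallness conditions on $\delta$.

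Suppose that $f^nz=\phi_n(z_n)$ with $z_n\in\mathbb B_3$. The solutions of $B_n=Df_{\phi_n\phi_{n+1}}(z_n)$ are the orbits of tangent vectors at $z$. Chart norms and Riemannian norms are uniformly comparable, so the two notions of summability agree. By (1) and (7),

$$\|F_n^*\|\asymp c(f^nz)^2 . \tag{14}$$

Fix a $\delta$-dense set $\mathcal F$ of pairs that meets each bounded set in a finite set. Put

$$\ell(F)=\lceil\tau^{-1}\log(1+\|F\|)\rceil,\qquad r(h)=\delta e^{-\tau h/\beta}.$$

For each integer $h\ge0$, fix a finite $r(h)^3$-dense subset $\mathcal N_h$ of $\mathbb B_2$.

A *letter* is a tuple $a=(\phi,x,F,h^+,h^-)$ consisting of a chart $\phi$, a pair $F\in\mathcal F$, integers $h^\pm\ge\ell(F)$, and a *centre* $x\in\mathcal N_h$. Here $h=\max(h^+,h^-)$ is the *height* of $a$. There are finitely many letters of each height.

We draw an edge $a_0\to a_1$ when the following hold.

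- **(E1)** $f_{\phi_0\phi_1}(x_0)$ is defined and lies within $r(h_0)^2$ of $x_1$.
- **(E2)** $F_0$ and $F_1$ have the same index, and $\Delta(F_0,Df_{\phi_0\phi_1}(x_0),F_1)\le\frac18$.
- **(E3)** $h_0^+=\max(\ell(F_0),h_1^+-1)$ and $h_1^-=\max(\ell(F_1),h_0^--1)$.

Rule (E3) gives $h_1^+\le h_0^++1$ and $h_1^-\le\max(h_1^+,h_0^-)$, so $h_1\le h_0+1$. Symmetrically, $h_0\le h_1+1$. Thus the graph is locally finite.

Let $\Sigma$ be its shift. A path is recurrent exactly when its sequence of heights is recurrent. Along a path, write $f_n=f_{\phi_n\phi_{n+1}}$, $A_n=Df_n(x_n)$ and $r_n=r(h_n)$. Since $\|F_n\|\le e^{\tau h_n}$ and $\tau/\beta\le\chi/24$,

$$\big(\|F_n\|+\|F_{n+1}\|\big)r_n^\beta\le C\delta^\beta,\qquad r_k\le e^{\chi|n-k|/24}\,r_n . \tag{15}$$

### Shadowing

Say that $z$ *$\Lambda$-shadows* the path at time $n$ if $f^nz\in\phi_n(x_n+\mathbb B_{\Lambda r_n})$.

**Lemma 4.** *Fix $\Lambda\ge1$. If $\delta$ is small enough, the following hold for every path.*

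*(a) Some point $1$-shadows it at all times.*

*(b) If $z$ and $z'$ both $\Lambda$-shadow it for $|n|\le N$, then $\operatorname{dist}(z,z')\le Ce^{-\chi N}$.*

*Proof.* (a) Apply Lemma 3 to $(A_n)$. For a solution $v$, define $\Gamma(n,k)v_k=v_n^s$ if $n\ge k$, and $\Gamma(n,k)v_k=-v_n^u$ if $n<k$. Then $\Gamma(n+1,k)-A_n\Gamma(n,k)$ is the identity for $k=n+1$ and is zero otherwise.

On $\mathbb B_{r_k}$, the map $g_k(\xi)=f_k(x_k+\xi)-x_{k+1}-A_k\xi$ is bounded by $Cr_k^{1+\beta}$ and is $Lr_k^\beta$-Lipschitz. For $\xi\in\prod_n\mathbb B_{r_n}$, put

$$(T\xi)_n=\sum_{k\in\mathbb Z}\Gamma(n,k+1)\,g_k(\xi_k).$$

By (8) and (15),

$$|(T\xi)_n|\le C\delta^\beta\sum_ke^{-\chi|n-k|}r_k\le C\delta^\beta r_n,\qquad \|T\xi-T\xi'\|_\infty\le C\delta^\beta\|\xi-\xi'\|_\infty .$$

So $T$ is a contraction of $\prod_n\mathbb B_{r_n}$. Its fixed point satisfies $\xi_{n+1}=A_n\xi_n+g_n(\xi_n)$, that is, $x_{n+1}+\xi_{n+1}=f_n(x_n+\xi_n)$.

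(b) We may assume $N\ge1$. Let $v_n$ be the difference of the coordinates of $f^nz$ and $f^nz'$. For $-N\le n<N$ we have $v_{n+1}=B_nv_n$, where $B_n$ is the average of $Df_n$ over a segment. Thus $\|B_n-A_n\|\le L(\Lambda r_n)^\beta$.

By (5) and (15), $\Delta(F_n,B_n,F_{n+1})\le\frac14$. Also $|V_n(v_n)|\le\|F_n\|(2\Lambda r_n)^2\le1$. Now (3) gives

$$\tfrac14|v_0|^2\le\lambda V_0(v_0)-V_1(v_1)\le\lambda^{1-N}\big(V_{-N}(v_{-N})-V_N(v_N)\big)\le2\lambda^{1-N}.\qquad∎$$

Let $\pi(\underline a)$ be the unique point that $1$-shadows $\underline a$ at all times. The map $\pi:\Sigma\to M$ is Hölder, and $\pi\sigma=f\pi$. A *coding* of $z$ is a **recurrent** path $\underline a$ with $\pi(\underline a)=z$.

### The image of the recurrent paths

**Lemma 5 (inverse theorem).** *If $\underline a$ is a coding of $z$, then $z\in X$, the index of $F_n$ is $\dim E^s(z)$, and $h_n=h^*(f^nz)+O(1)$.*

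*Proof.* Let $B_n$ be the derivative of $f_n$ at $\phi_n^{-1}(f^nz)$. By (5) and (15), $\Delta(F_n,B_n,F_{n+1})\le\frac14$. Lemma 3 gives a summable splitting at $z$ of the stated dimension. By (9) and (14),

$$\ell(F_n)=\tau^{-1}\log c(f^nz)^2+O(1).$$

Iterating (E3) gives

$$h_n^+=\max\Big(\max_{0\le k<m}\big(\ell(F_{n+k})-k\big),\ h^+_{n+m}-m\Big).$$

Let $m\to\infty$ along times at which the height is bounded, and argue symmetrically for $h^-_n$. We obtain

$$h_n^\pm=\sup_{k\ge0}\big(\ell(F_{n\pm k})-k\big). \tag{16}$$

Comparing with (2) gives $h_n=h^*(f^nz)+O(1)$. By Lemma 1, $z\in X$. ∎

**Lemma 6.** *Let $f^nz=\phi_n(z_n)$ with $z_n\in\mathbb B_2$, and put $B_n=Df_{\phi_n\phi_{n+1}}(z_n)$. Let $F_n\in\mathcal F$ have constant index and satisfy $\Delta(F_n,B_n,F_{n+1})\le\frac1{16}$. Suppose that the numbers $h_n^\pm$ defined by (16) are finite. Choose any $x_n\in\mathcal N_{h_n}$ with $|x_n-z_n|\le2r_n^3$. Then the letters $a_n=(\phi_n,x_n,F_n,h_n^+,h_n^-)$ form a path, and $\pi(\underline a)=z$.*

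*Proof.* Formula (16) implies (E3), and hence (15). Next, $|f_n(x_n)-x_{n+1}|\le Cr_n^3\le r_n^2$, which is (E1). By (5) and (15), replacing $B_n$ by $Df_n(x_n)$ adds at most $C\delta^\beta$ to the defect. This gives (E2). Finally, $z$ $1$-shadows the path at all times. ∎

We now code a given $z\in X$. Choose charts with $z_n\in\mathbb B_1$, and choose $F_n\in\mathcal F$ within $\delta$ of the canonical pair $F_n^*$. The index is constant by (7). The defects are at most $C\delta$ by Lemma 2 and (5). By (14), formula (16) gives $h_n=h^*(f^nz)+O(1)$, which is finite and recurrent. Choose $x_n\in\mathcal N_{h_n}$ within $r_n^3$ of $z_n$. Lemma 6 then produces a coding of $z$.

At each choice, take the first admissible element in a fixed enumeration. The coding then has the form $(\alpha(f^nz))_{n\in\mathbb Z}$ for a Borel map $\alpha$ from $X$ to the set of letters. We call it the *standard coding* of $z$. Together with Lemma 5, this proves

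$$\pi(\Sigma^\#)=X .$$

For $z\in X$, let $I(z)=\{a_0:\underline a\text{ is a coding of }z\}$. Call two letters *related*, written $a\sim b$, if both lie in $I(z)$ for some $z$.

**Lemma 7.** *For small $\delta$, the following hold.*

*(a) Each letter is related to finitely many letters.*

*(b) If $\underline a,\underline b\in\Sigma$ and $a_n\sim b_n$ for $|n|\le N$, then $\operatorname{dist}(\pi\underline a,\pi\underline b)\le Ce^{-\chi N}$.*

*(c) A path that is related letter by letter to a coding of $z$ is itself a coding of $z$.*

*Proof.* By Lemma 5, the heights of related letters differ by $O(1)$. This gives (a), and shows that their radii are comparable.

In (b), the centres of $a_n$ and $b_n$, viewed in $M$, lie within $Cr_n$ of a common point. Hence $\pi\underline b$ $\Lambda$-shadows $\underline a$ for $|n|\le N$, with $\Lambda$ independent of $\delta$. Apply Lemma 4(b) with this $\Lambda$.

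In (c), the path is recurrent by (a) and is mapped to $z$ by (b). ∎

## 5. The Markov partition: proof of Theorem A

### The partition

Let $J(x)$ be the set of letters related to every letter of $I(x)$. It is finite and contains $I(x)$. Define

$$I^+(x)=\{a_0:\ \text{there is a path }(a_n)_{n\ge0}\text{ with }a_n\in J(f^nx)\text{ for all }n\ge0\},$$

$$I^-(x)=\{a_0:\ \text{there is a path }(a_n)_{n\le0}\text{ with }a_n\in J(f^nx)\text{ for all }n\le0\}.$$

**Let $\mathcal R$ be the partition of $X$ into the level sets of $x\mapsto(I^-(x),I^+(x))$.** It is countable, since these sets are finite.

By Lemma 7(c), $I^-(x)\cap I^+(x)=I(x)$. So $I$ has a constant value $I(R)$ on each atom $R$. If $a\in I(x)$, then $I^\pm(x)\subseteq\{b:b\sim a\}$. Therefore

$$\text{each letter lies in }I(R)\text{ for only finitely many atoms }R. \tag{17}$$

By Lemma 7(c), $a\in I(x)$ if and only if some path has $a_0=a$ and $a_n\sim\alpha(f^nx)$ for all $n$. By König's lemma, it suffices to find such a path on each finite interval. So $I$ is Borel. The same argument shows that $I^\pm$ are Borel, and hence so are the atoms.

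### The Markov property

Let $x,y$ lie in one atom. Since $I(x)=I(y)$, we can splice the past of a coding of $x$ to the future of a coding of $y$ with the same zeroth letter. Every coding of $x$ or of $y$ takes part in some splice.

The splices are recurrent and are related to each other letter by letter. So they all code one point $z$, and

$$I(f^nz)\supseteq I(f^nx)\quad(n\le0),\qquad I(f^nz)\supseteq I(f^ny)\quad(n\ge0). \tag{18}$$

We claim that these inclusions are equalities. Let $\underline a$ be any coding of $z$. By (18), $a_n\in J(f^nx)$ for $n\le0$, and $a_n\in J(f^ny)$ for $n\ge0$. In particular, $a_0\in I^-(x)=I^-(y)$. Hence $(a_n)_{n\ge0}$ extends to a path whose $n$th letter lies in $J(f^ny)$ for every $n\in\mathbb Z$. By Lemma 7(c), this path codes $y$. So $a_n\in I(f^ny)$ for $n\ge0$. The argument for $n\le0$ is symmetric.

Since $I$ determines $J$, the claim gives $I^+(f^nz)=I^+(f^ny)$ for $n\ge0$, and $I^-(f^nz)=I^-(f^nx)$ for $n\le0$. In particular, $I^-(z)=I^-(y)$. For every $w\in X$,

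$$I^-(fw)=\{b\in J(fw):\ a\to b\text{ for some }a\in I^-(w)\}.$$

By induction, $I^-(f^nz)=I^-(f^ny)$ for all $n\ge0$. Symmetrically, $I^+(f^nz)=I^+(f^nx)$ for all $n\le0$. So $z$ has the required itinerary.

Two points with the same itinerary have related codings, so they coincide. This proves A(1). By induction on length, A(1) also shows that every finite path of atoms occurs in an itinerary.

### The map $\widehat\pi$

Suppose $R\to R'$, and consider the codings of a point of $R\cap f^{-1}R'$. They show that each letter of $I(R)$ has a successor in $I(R')$, and each letter of $I(R')$ has a predecessor in $I(R)$. By (17) and the local finiteness of the graph of letters, the graph of atoms is locally finite.

It also follows that every $\underline R\in\widehat\Sigma$ has a *lift*, meaning a path $\underline a$ with $a_n\in I(R_n)$ for all $n$. Moreover, each letter of each $I(R_n)$ occurs at time $n$ in some lift.

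Define $\widehat\pi(\underline R)=\pi(\underline a)$ for any lift $\underline a$. By Lemma 7(b), this is well defined, and

$$\operatorname{dist}(\widehat\pi\underline R,\widehat\pi\underline R')\le Ce^{-\chi N}\quad\text{if }R_n=R_n'\text{ for }|n|\le N. \tag{19}$$

Clearly $\widehat\pi\sigma=f\widehat\pi$.

Any coding of $x$ lifts the itinerary of $x$. So this itinerary is mapped to $x$, and it is recurrent by (17). Conversely, lifts of recurrent sequences are recurrent, because each $I(R)$ is finite. Since $\pi(\Sigma^\#)=X$, this proves A(3).

Itineraries are dense in $\widehat\Sigma$, so (19) gives $\widehat\pi(\underline R)\in\overline{R_0}$. This completes A(2).

### Finite fibres

Fix $x\in X$. If $\underline R\in\widehat\Sigma^\#$ is mapped to $x$, then all its lifts are codings of $x$. Hence

$$I(R_k)\subseteq I(f^kx)\quad\text{for all }k. \tag{20}$$

We claim that two such sequences $\underline R,\underline R'$ that agree at times $m<n$ agree on all of $[m,n]$. Choose $y$ whose itinerary equals $\underline R$ on $[m,n]$. Choose also a point whose itinerary equals $\underline R'$ there. Applying A(1) at times $m$ and $n$ gives a point $z$ whose itinerary equals $\underline R'$ on $[m,n]$ and equals that of $y$ elsewhere. By (20), the codings of $y$ and $z$ are related letter by letter. So $y=z$, which proves the claim.

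Take a coding of $x$ with $a_m=a$ for infinitely many $m<0$ and $a_n=b$ for infinitely many $n>0$. Let $N(a)$ be the number of atoms $R$ with $I(R)\subseteq\{a':a'\sim a\}$. It is finite by Lemma 7(a) and (17).

By (20) and the claim, the recurrent preimages of $x$ have at most $N(a)N(b)$ different restrictions to each such interval $[m,n]$. These intervals exhaust $\mathbb Z$. So $x$ has at most $N(a)N(b)$ recurrent preimages. This proves A(4) and completes the proof of Theorem A. ∎

## 6. Homoclinic classes: proof of Theorem B

**Lemma 8.** *Let $x,y\in X$ and $z\in W^u(x)\pitchfork W^s(y)$. Then some path in $\Sigma$ equals $\alpha(f^nx)$ for all sufficiently negative $n$, and equals $\alpha(f^ny)$ for all sufficiently positive $n$.*

*Proof.* Let $\phi_n,F_n$ be the chart and pair of $\alpha(f^ny)$ for $n\ge0$, and of $\alpha(f^nx)$ for $n<0$. The heights of these letters are at most $|n|$ plus a constant. So, up to factors independent of $n$:

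- $\|F_n\|$ is at most $e^{\beta\chi|n|/24}$;
- the radii are at least $e^{-\chi|n|/24}$;
- $f^nz$ is within $e^{-\chi|n|/2}$ of $f^ny$ for $n\ge0$, and of $f^nx$ for $n<0$.

After changing finitely many charts, we have $f^nz=\phi_n(z_n)$ with $z_n\in\mathbb B_2$ for all $n$. Let $B_n$ be the derivatives along this orbit. The standard codings have defects at most $C\delta$ along their own orbits. So by (5) there is $N$ such that

$$\Delta(F_n,B_n,F_{n+1})\le\tfrac1{32}\qquad(|n|\ge N).$$

Regard $E^s=T_zW^s(y)$ and $E^u=T_zW^u(x)$ as complementary spaces of solutions of $(B_n)$.

*Step 1: this splitting is summable, and its canonical pairs satisfy $\|F_n^*\|\le\mathrm{const}\cdot\|F_n\|$ for large $|n|$.*

Suppose $V_n(v)<0$ for some $n\ge N$. Then $V_m(v)\to-\infty$ as $m\to+\infty$, by (10). Since $(\|F_m\|)$ is recurrent, $v$ is forward unbounded. If instead $V_n(v)\ge0$ for all $n\ge N$, then (10) gives $\sum_{n\ge0}\lambda^n|v_n|^2<\infty$.

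So the solutions of the second kind are exactly the forward bounded ones, and they form a space containing $E^s$. By (10), $V_N$ is positive definite on this space. Its dimension is therefore at most the index of $F_N$, which is $\dim E^s$. Hence the space equals $E^s$. The symmetric argument applies to $E^u$, so the splitting is summable.

The inequalities (12) on $E^s$ hold for $n\ge N$, with the same proof as before.

Each nonzero $v\in E^u$ has $V_n(v)<0$ for some $n\ge N$, and the open cones $\{V_n<0\}$ increase with $n$. By compactness, $V_{N'}$ is negative definite on $E^u$ for some $N'\ge N$. So the inequalities (12) on $E^u$ hold at time $N'$, with some $K'\ge K$ in place of $K$.

Since (10) and (11) remain true with $K'$, induction using (6) extends these inequalities to all $n\ge N'$. As in Lemma 3, (12) and (13) now give $H_n^*\le2K'^3H_n$ for $n\ge N'$. Negative times are symmetric.

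*Step 2: interpolation.*

By Step 1, $(\|F_n-F_n^*\|)$ is recurrent. We can therefore choose $\theta_n\in[0,1]$, equal to $0$ for $|n|\le N$ and to $1$ for large $|n|$, such that

$$|\theta_n-\theta_{n-1}|\,\|F_n-F_n^*\|\le\delta\qquad\text{for all }n.$$

To do so, change $\theta$ in small steps, and only along a two-sided subsequence on which $\|F_n-F_n^*\|$ is bounded.

Choose $G_n\in\mathcal F$ within $\delta$ of $(1-\theta_n)F_n^*+\theta_nF_n$, taking $G_n=F_n$ when $\theta_n=1$. Lemma 2, convexity of the defect and (5) give

$$\Delta(G_n,B_n,G_{n+1})\le\tfrac1{32}+C\delta\le\tfrac1{16}.$$

By (3), the index of $G_n$ is nonincreasing in $n$. It equals $d-\dim E^u$ near $-\infty$ and $\dim E^s$ near $+\infty$, so it is constant.

Define $h_n^\pm$ from $(G_n)$ by (16). For large positive $n$, $h_n^+$ is the corresponding entry of $\alpha(f^ny)$. For large negative $n$, $h_n^-$ is the corresponding entry of $\alpha(f^nx)$. Hence all $h_n^\pm$ are finite.

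For large positive $n$, both $h_n^-$ and the corresponding entry of $\alpha(f^ny)$ obey the recursion $t_{n+1}=\max(\ell(F_{n+1}),t_n-1)$. Two nonnegative solutions eventually agree, because otherwise the larger would decrease by $1$ forever. The same holds for $h_n^+$ near $-\infty$.

So for large $|n|$ the charts, pairs and integers $h_n^\pm$ are those of the standard letters. The centres of those letters lie within $r_n^3+\mathrm{const}\cdot e^{-\chi|n|/2}\le2r_n^3$ of $z_n$. Use these centres for large $|n|$, choose admissible centres at the remaining times, and apply Lemma 6. ∎

*Proof of Theorem B.* Let $X_{\rm rec}$ be the set of $x\in X$ such that $\alpha(f^nx)=\alpha(x)$ for infinitely many positive $n$ and infinitely many negative $n$. The map $\alpha$ is Borel and takes countably many values. So $X\setminus X_{\rm rec}$ is Borel and null for every conservative measure.

Let $\Sigma_p$ be the irreducible component of $\Sigma$ containing the standard coding of $p$, which is periodic. For $x\in\mathcal H(p)\cap X_{\rm rec}$, Lemma 8 gives paths from $\alpha(x)$ to $\alpha(p)$ and back. Every letter $\alpha(f^nx)$ lies on a loop through $\alpha(x)$. Hence the standard coding of $x$ lies in $\Sigma_p$, and

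$$\mathcal H(p)\cap X_{\rm rec}\subseteq\pi(\Sigma_p^\#).$$

Choose $\underline b\in\Sigma_p^\#$ whose future contains every finite word of $\Sigma_p$ infinitely often. Let $\underline P$ be the itinerary of $\pi(\underline b)$. It is recurrent, so all $P_n$ with $n$ large are vertices of a single irreducible component $\widetilde\Sigma$.

Given $\underline a\in\Sigma_p^\#$, choose $n_k\to+\infty$ with $\sigma^{n_k}\underline b\to\underline a$. For each $j$, we have $a_j\in I(P_{n_k+j})$ for all large $k$. By (17) and a diagonal argument, a subsequence of $\sigma^{n_k}\underline P$ converges to some $\underline R\in\widetilde\Sigma$ that has $\underline a$ as a lift. By (17) again, $\underline R$ is recurrent. Thus $\pi(\Sigma_p^\#)\subseteq\widehat\pi(\widetilde\Sigma^\#)$. This proves the first inclusion of the theorem. It also shows that $p=\widehat\pi(\underline R')$ for some $\underline R'\in\widetilde\Sigma^\#$.

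For the second inclusion, let $x=\widehat\pi(\underline R)$ with $\underline R\in\widetilde\Sigma^\#$. By irreducibility, for some $m>0$ there is a path equal to $R_n$ for $n\le0$ and to $R'_{n-m}$ for $n\ge m$. It is recurrent, so its image $z$ lies in $X$. By (19), $z\in W^u(x)\cap W^s(f^{-m}p)$.

By Lemma 1, the tangent spaces of these manifolds at $z$ are contained in $E^u(z)$ and $E^s(z)$ respectively. Codings of $z$ share letters with codings of $x$ and of $p$. So, by Lemma 5, the three points have the same stable dimension. The tangent spaces therefore equal $E^u(z)$ and $E^s(z)$, which are complementary. Exchanging the roles of past and future gives the other intersection. Hence $x\in\mathcal H(p)$. ∎

## 7. The original graph

This section is not needed for Theorems A and B. The graph of double Pesin charts in [BO2] is built so that every point of $X$ has a recurrent coding. The difficult half of [BO2, Theorem 3.3] is that recurrent paths code only points of $X$. We deduce that half from Lemma 3.

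For $x\in X$, let $C_\chi(x):\mathbb R^d\to T_xM$ be a Lyapunov frame. It maps a coordinate splitting of $\mathbb R^d$, with projections $P^s,P^u$, to $E^s\oplus E^u$, and $|C_\chi(x)^{-1}v|^2$ is the expression maximized in (1). Thus $\|C_\chi\|\le1$ and $\|C_\chi^{-1}\|=c$. We compare nearby tangent spaces using finitely many smooth local orthonormal frames.

A path in the original graph has centres $x_n\in X$ and sizes $\eta_n=\min(p_n^s,p_n^u)$, and it shadows a point $z$. The conditions defining edges and shadowing in [BO1, BO2] include the following, with constants independent of $\epsilon$.

1. $\eta_n\le Q_\epsilon(x_n)$ and $e^{-\epsilon}\le\eta_{n+1}/\eta_n\le e^\epsilon$.
2. The points $f(x_{n-1})$ and $x_n$ have the same stable dimension. These points, and their Lyapunov frames, are at distance $O(Q_\epsilon(x_n))$.
3. $\operatorname{dist}(f^nz,x_n)=O(Q_\epsilon(x_n))$.

For a recurrent path, the sequence $(1/\eta_n)$ is recurrent.

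**Proposition 9.** *If $\epsilon$ is small, conditions 1–3 hold and $(1/\eta_n)$ is recurrent, then $z\in X$ and $c(f^nz)\asymp c(x_n)$.*

*Proof.* In Riemannian norms, the canonical pair at a point is

$$S(v)=\tfrac12|P^sC_\chi^{-1}v|^2,\qquad U(v)=\lambda^{-1}\big(\tfrac12|P^uC_\chi^{-1}v|^2-|C_\chi P^uC_\chi^{-1}v|^2\big).$$

Changing $C_\chi$ by $O(Q_\epsilon)$ changes this pair by $O(c^3Q_\epsilon)=O(\epsilon)$.

Let $F_n$ be the pair at $x_n$. By Lemma 2, the pairs at $x_n$ and $f(x_n)$ have defect zero for $d_{x_n}f$. Replacing this derivative by $d_{f^nz}f$ adds $O(c(x_n)^2Q_\epsilon(x_n)^\beta)=O(\epsilon)$ to the defect, by (5). Replacing the pair at $f(x_n)$ by $F_{n+1}$ adds $O(\epsilon)$.

So the defects along the orbit of $z$ are at most $\frac14$. By condition 1, $(\|F_n\|)$ is recurrent. Lemma 3 gives a summable splitting at $z$ with $c(f^nz)\asymp c(x_n)$.

Finally, $-\epsilon^{-1}\log\eta_n$ is recurrent and $1$-Lipschitz. It bounds $\tau^{-1}\log c(f^nz)^2$ from above up to an additive constant, and hence also bounds $h^*(f^nz)$ in the same way. By Lemma 1, $z\in X$. ∎
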